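\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\RR}{\mathsf{RR}}
\newcommand{\RG}{\mathsf{RG}}
\newcommand{\RLO}{\mathsf{RLO}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\KK}{\mathcal{K}}

\title[The hierarchy of rigid relation principles]{The hierarchy of rigid relation principles in choiceless set theory}
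\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the choice principles asserting that every set carries a rigid structure of a given kind. We determine all implications over $\ZF$ between the versions for graphs, linear orders, $k$-ary relations, finite languages and countable languages. Only the obvious implications hold, and in particular the hierarchy by arity is strict. We also show that the existence of a rigid binary relation on every set does not imply choice for pairs, and that a set with a rigid binary relation can have a subset without one. These results answer questions of Hamkins and Palumbo. The proofs translate amalgamation properties of a countable homogeneous structure into statements about all the sets in an associated model of $\ZF$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rigid structures without choice}

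In 1965, Vop\v{e}nka, Pultr and Hedrl\'{\i}n \cite{VPH} proved in $\ZFC$ that every set carries a binary relation with no nontrivial endomorphism. If we only ask for a \emph{rigid} relation, i.e., one with no nontrivial automorphism, then a well-ordering will do, and the question becomes how much choice is needed. Hamkins and Palumbo \cite{HP} isolated the \emph{rigid relation principle}, which says that every set carries a rigid binary relation. They proved that it is independent of $\ZF$ and strictly weaker than the axiom of choice.

Their paper closes by proposing the following variants for study, leaving their relative strength open.
\begin{itemize}
\item $\RR_k$, for $k\geq 2$: every set carries a rigid $k$-ary relation.
\item $\RR_{\fin}$: every set carries a rigid structure in a finite language.
\item $\RR_\omega$: every set carries a rigid structure in a countable language.
\item $\RG$: every infinite set is the vertex set of a rigid graph.
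\item $\RLO$: every set carries a rigid linear order.
\end{itemize}
The original principle is $\RR_2$. It follows from each of $\RG$ and $\RLO$, and clearly
\begin{equation}\label{eq:chain}
\RR_2\Rightarrow\RR_3\Rightarrow\RR_4\Rightarrow\cdots\Rightarrow\RR_{\fin}\Rightarrow\RR_\omega .
\end{equation}
We prove that no other implication holds between two of these principles.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
If $\ZF$ is consistent, then so is $\ZF$ together with any one of the following.
\begin{enumerate}
\item $\RG$ holds, and some family of pairs has no choice function.
\item $\RLO$ holds and $\RG$ fails.
\item $\RR_{k+1}$ holds and $\RR_k$ fails, for any given $k\geq2$.
\item $\RR_{\fin}$ holds, and $\RR_k$ fails for every $k$.
\item $\RR_\omega$ holds and $\RR_{\fin}$ fails.
\end{enumerate}
\end{theorem}

In (3), the set witnessing the failure is not made rigid even by countably many $k$-ary relations. Hamkins and Palumbo noted that every set can be linearly ordered in their models of $\RR_2$, and asked for the two principles to be separated. By (1), $\RR_2$ does not imply that every set can be linearly ordered.

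\subsection{Subsets and hereditary rigidity}

The sets shown in \cite{HP} to carry rigid relations in $\ZF$, such as the subsets of $\mathbb{R}\times\gamma$ for an ordinal $\gamma$, form a class closed under subsets. This led Hamkins and Palumbo to ask whether every subset of a set with a rigid binary relation has one as well. They also suggested variants of the principles above for \emph{hereditarily rigid} structures, i.e., those whose substructures are all rigid. We answer the question negatively and separate the hereditary variants from the ordinary ones.

\begin{theorem}[Theorem \ref{thm:subsets}]
If $\ZF$ is consistent, then so is $\ZF$ together with any one of the following.
\begin{enumerate}
\item Some set with a rigid binary relation has a subset that carries no rigid structure in a finite language.
\item $\RG$ holds, and some set carries no hereditarily rigid structure in a countable language.
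\item Every set carries a hereditarily rigid linear order, and $\RG$ fails.
\end{enumerate}
\end{theorem}

We do not compare the hereditary variants with one another. Nor do we treat the variants for endomorphisms or the relation to the prime ideal theorem, which are also mentioned in \cite{HP}.

\subsection{Homogeneous structures in models of set theory}

Our models are obtained by adjoining to $L$ a generic copy of a countable homogeneous structure, whose points are sets of Cohen reals. Embeddings of this kind go back to Jech and Sochor (see \cite[Chapter 6]{JechAC}) and Plotkin \cite{Plotkin}. The analysis by continuity and least supports follows Mostowski \cite{Mostowski} and Halpern and L\'evy \cite{HL}.

For the failure of $\RR_k$ we use infinitely many disjoint generic $(k+1)$-uniform hypergraphs. A $k$-ary relation definable from finitely many parameters cannot see the edges in a component that the parameters miss, so it is preserved by a transposition of that component. This refines the argument used in \cite{HP} for the basic Fraenkel model.

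The main work is to prove that $\RR_{k+1}$ holds in the same model. This statement concerns sets of all ranks, so the Jech--Sochor transfer theorem does not apply. We cut an arbitrary set into a well-ordered family of pieces, whose elements are coded by finite tuples. Free amalgamation lets the supports of $k+1$ elements of a piece put each other in order, and this gives a rigid hypergraph on the piece. The pieces are then substituted into a rigid prime graph.

\section{Preliminaries}

\subsection{Homogeneous structures}

All languages are countable and relational. This is no loss for the rigidity principles, since functions may be replaced by their graphs. The homogeneous structures below have distinguished unary predicates, called \emph{sorts}, and every point lies in exactly one sort.

\begin{definition}
Let $C_1,\dots,C_k$ be structures, any two of which intersect in the same substructure $E$. Their \emph{free amalgam over $E$} is their union, with no further relations. A \emph{free amalgamation class} is a nonempty class $\KK$ of finite structures, with countably many isomorphism types, that is closed under isomorphisms, substructures and free amalgams.
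\end{definition}

By Fra\"{\i}ss\'e's theorem \cite[Section 7.1]{Hodges}, such a class is the age of a countable homogeneous structure $\fa$, its \emph{limit}. The limit has the \emph{extension property}: if $W$ is a finite substructure of both $\fa$ and $C\in\KK$, then $C$ embeds in $\fa$ over $W$.

\begin{definition}\label{def:free}
Let $\KK$ be a free amalgamation class, let $E\in\KK$, and let $P$ be a sort. Let $Q$ be a symbol of arity at least $2$ that is interpreted as a uniform hypergraph in every member of $\KK$. We say that $Q$ is \emph{free on $P$ over $E$} if the following holds. Whenever $C$ is the free amalgam over $E$ of $C_1,\dots,C_k\in\KK$, we remain in $\KK$ after adding to $C$ any collection of $Q$-edges, each of which is contained in $P\setminus E$ and has at most one point in each $C_j$.
\end{definition}

\begin{example}\label{ex:hyper}
Let $(k_i)_{i\in\omega}$ be integers with $k_i\geq2$. Consider the finite structures with sorts $A_i$ for $i\in\omega$, and with an arbitrary $k_i$-uniform hypergraph $Q_i$ on $A_i$. They form a free amalgamation class, in which $Q_i$ is free on $A_i$ over every $E$. We write $\fa_k$ for the limit when $k_i=k$ for all $i$, and $\fa_\omega$ for the limit when $k_i=i+2$.
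\end{example}

\begin{example}\label{ex:fin}
Consider the finite structures with sorts $B_n$ and $A_{n,i}$, for $n\geq3$ and $i\in\omega$, and with the following relations:
\begin{itemize}
\item a graph $Q_2$, each edge of which lies within one sort;
\item for each $n\geq3$, an $n$-uniform hypergraph $Q_n$, each edge of which lies within some $A_{n,i}$;
\item a graph $I$, each edge of which joins some $B_n$ to $\bigcup_iA_{n,i}$.
\end{itemize}
We require that no point of any $B_n$ is $I$-adjacent to both ends of a $Q_2$-edge. The three points of a forbidden configuration are pairwise related, so this is a free amalgamation class. We write $\fa_{\fin}$ for its limit.

Over every $E$, the symbol $Q_n$ is free on $A_{n,i}$ and $Q_2$ is free on $B_n$. If $E\cap B_n=\emptyset$, then $Q_2$ is also free on $A_{n,i}$ over $E$. Indeed, a new edge joins $C_j\setminus E$ to $C_l\setminus E$ for some $j\neq l$, so a common $I$-neighbour of its ends would lie in $E\cap B_n$.
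\end{example}

\begin{example}
Let $\fa_<$ have sorts $A_i$ for $i\in\omega$, each ordered like $\mathbb{Q}$, with no relations between different sorts. This structure is homogeneous.
\end{example}

For a permutation group $\Gamma$, we write $\Gamma_S$ for the pointwise stabilizer of $S$. The next lemma is known; see \cite{MT} for the free amalgamation case, whose proof we include.

\begin{lemma}\label{lem:generation}
$(\ZFC)$ Let $\fa$ be $\fa_<$ or the limit of a free amalgamation class, and let $\Gamma=\Aut(\fa)$. If $S$ and $S'$ are finite, then $\Gamma_{S\cap S'}$ is generated by $\Gamma_S\cup\Gamma_{S'}$.
\end{lemma}

\begin{proof}
For $(\mathbb{Q},<)$ this is Mostowski's lemma \cite[Section 4.5]{JechAC}. The case of $\fa_<$ follows, since $S\cup S'$ meets only finitely many sorts.

Now let $\fa$ be the limit of a free amalgamation class. Put $U=S\cap S'$, let $\bar s$ and $\bar s'$ enumerate $S\setminus U$ and $S'\setminus U$, and let $H$ be the group generated by $\Gamma_S\cup\Gamma_{S'}$. Since $H\supseteq\Gamma_S$, it suffices to show that $H\bar s=\Gamma_U\bar s$.

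Suppose that $\bar u=h\bar s$ with $h\in H$, and that $\bar v\in\Gamma_U\bar s$ is freely amalgamated with $\bar u$ over $U$. Apply the extension property to the free amalgam of two copies of $S\cup S'$ over $S'$. This gives $\bar t$ such that $\bar u\bar t$ and $\bar v\bar t$ both have the type of $\bar s\bar s'$ over $U$. After multiplying $h$ on the right by an element of $\Gamma_S$, we may assume that $h\bar s'=\bar t$. Then $h^{-1}\bar v\in\Gamma_{S'}\bar s$, so $\bar v\in H\bar s$.

For any $\bar w\in\Gamma_U\bar s$, there is $\bar v\in\Gamma_U\bar s$ freely amalgamated over $U$ with both $\bar s$ and $\bar w$. Two applications of the previous paragraph give $\bar w\in H\bar s$.
\end{proof}

\subsection{Prime graphs}

A set $M$ of vertices of a graph is a \emph{module} if every vertex outside $M$ is adjacent to all of $M$ or to none of $M$. A graph with at least three vertices is \emph{prime} if every proper module has at most one element. The next two lemmas are proved in $\ZF$. The second is a standard part of Gallai's modular decomposition \cite{Gallai}.

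\begin{lemma}\label{lem:prime}
Every well-orderable set with at least seven elements carries a rigid prime graph.
\end{lemma}

\begin{proof}
First, a connected bipartite graph with at least three vertices is prime if distinct vertices have distinct neighbourhoods. Indeed, a nonempty proper module is fully joined to some vertex outside it. It is therefore independent, and so its elements have equal neighbourhoods.

On a finite set of size $n\geq7$, take the tree formed by three paths of lengths $1$, $2$ and $n-4$ with a common end. It is prime and rigid.

For an infinite well-ordered cardinal $\lambda$, take vertices $u_\alpha$ and $v_\alpha$ for $\alpha<\lambda$, and join $u_\alpha$ to $v_\beta$ when $\alpha\leq\beta$. This graph is prime and has size $\lambda$. Inclusion of neighbourhoods orders one side like $\lambda$ and the other like the reverse of $\lambda$. So an automorphism preserves the two sides and fixes every vertex.
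\end{proof}

\begin{lemma}\label{lem:substitution}
Let $\Lambda$ be a rigid prime graph on $J$, and let $(O_i)_{i\in J}$ partition $Y$ into nonempty sets. Consider a graph on $Y$ in which, for $i\neq j$, a point of $O_i$ is adjacent to a point of $O_j$ exactly when $ij$ is an edge of $\Lambda$. Then every automorphism of this graph preserves each $O_i$.
\end{lemma}

\begin{proof}
Each $O_i$ is a module. Suppose that a module $M$ meets two different parts. The indices of the parts that it meets form a module of $\Lambda$, so it meets every part. If some $y\in O_i$ lay outside $M$, then $J\setminus\{i\}$ would be a module of $\Lambda$. Hence $M=Y$.

Thus the $O_i$ are exactly the maximal proper modules. An automorphism permutes them and induces an automorphism of $\Lambda$, which is trivial.
\end{proof}

\section{Generic copies of homogeneous structures}

\subsection{The model}

Let $\fa\in L$ be $\fa_<$ or the limit of a free amalgamation class, and let $A$ be its domain. Let $G$ be generic over $L$ for the poset of finite partial functions from $(A\times\omega)\times\omega$ to $2$. It adds distinct Cohen reals $x_{a,j}\in2^\omega$ for $(a,j)\in A\times\omega$.

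Put $a^*=\{x_{a,j}:j\in\omega\}$, and let $\fa^*$ be the copy of $\fa$ on $A^*=\{a^*:a\in A\}$, with its relations listed in a sequence. We call the elements of $A^*$ \emph{atoms}, although they are ordinary sets. We write $D$ for the set of all atoms and all reals $x_{a,j}$. By genericity, every atom contains infinitely many reals extending any given finite binary string.

Our model is the inner model
\[
N(\fa)=L(\fa^*)
\]
of $L[G]$, which satisfies $\ZF$. We write $N$ when $\fa$ is understood. For a finite tuple $\bar d$ from $D$, let $\OD(\bar d)$ be the class of sets definable in $N$ from ordinals, $\fa^*$ and $\bar d$. We use the following standard properties of relative constructibility and ordinal definability.

\begin{fact}[{See \cite[Chapter 13]{JechST}}]
Every element of $N$ belongs to $\OD(\bar d)$ for some $\bar d\in D^{<\omega}$. There is a class function $\Phi$, definable in $N$ from $\fa^*$, such that $\OD(\bar d)=\{\Phi(\alpha,\bar d):\alpha\in\Ord\}$ for every $\bar d\in D^{<\omega}$.
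\end{fact}

\begin{notation}
A finite subset of $D$, or a tuple listing it, is \emph{closed} if with each real it contains the atom to which that real belongs.

The \emph{type} of a tuple from $D$ records its equalities, which entries are atoms, the substructure of $\fa^*$ on those atoms, and which of its reals belong to which of its atoms. Types are coded in $L$, so they are ordinal definable and canonically well-ordered.

We write $\bar d\equiv_m\bar e$ if the two tuples have the same type and corresponding reals agree on their first $m$ digits.
\end{notation}

\subsection{Continuity and least supports}

\begin{lemma}\label{lem:continuity}
Let $\varphi$ be a formula whose parameters are ordinals and $\fa^*$, and let $\bar d$ be a closed tuple with $N\models\varphi(\bar d)$. Then there is $m$ such that $N\models\varphi(\bar e)$ whenever $\bar e\equiv_m\bar d$.
\end{lemma}

\begin{proof}
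In $L$, consider the permutations $g(a,j)=(h(a),\sigma_a(j))$ of $A\times\omega$, where $h\in\Aut(\fa)$ and each $\sigma_a$ permutes $\omega$. They act on the forcing, fix the canonical name for $\fa^*$, and permute the canonical names for the elements of $D$.

Take $p\in G$ forcing $N\models\varphi(\bar d)$, and let $p_0$ be its restriction to the coordinates of the reals in $\bar d$. Given $q\leq p_0$, choose $g$ with $h=\mathrm{id}$ that fixes these coordinates and moves the other coordinates used by $p$ away from those used by $q$. Then $gp$ is compatible with $q$ and forces the same statement as $p$. Hence $p_0$ already forces it.

Let $m$ exceed every digit position used by $p_0$. If $\bar e\equiv_m\bar d$, then by homogeneity some $g$ carries the names for $\bar d$ to the names for $\bar e$. The condition $gp_0$ belongs to $G$ and forces $N\models\varphi(\bar e)$.
\end{proof}

A finite closed set $s$ is a \emph{support} of $y\in N$ if $y\in\OD(\bar d)$, where $\bar d$ enumerates $s$.

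\begin{lemma}\label{lem:support}
Every $y\in N$ has a least support $s(y)$.
\end{lemma}

\begin{proof}
It suffices to show that if $s$ and $s'$ support $y$, then so does $U=s\cap s'$. Write $y=\Phi(\alpha,\bar d)=\Phi(\alpha',\bar d')$, where $\bar d$ and $\bar d'$ enumerate $s$ and $s'$. Apply Lemma \ref{lem:continuity} to the second equality, obtaining $m$.

Work in $L[G]$. Let $\Gamma$ be the group of permutations of $D$ that induce an automorphism of $\fa^*$, preserve membership of reals in atoms, and preserve the first $m$ digits of each real. These digits split every atom into $2^m$ countably infinite cells. The kernel $K$ of the action on $A^*$ is the product of the symmetric groups of all the cells. For closed $t$, the group $\Gamma_t$ maps onto $\Aut(\fa^*)_{t\cap A^*}$.

Lemma \ref{lem:generation} for a pure set, applied in the finitely many cells meeting $s\cup s'$, shows that $K_s\cup K_{s'}$ generates $K_U$. Applied to $\fa^*$, it shows that the group generated by $\Gamma_s\cup\Gamma_{s'}$ maps onto $\Aut(\fa^*)_{U\cap A^*}$. So this group is $\Gamma_U$.

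For $g\in\Gamma$, the choice of $m$ lets us define
\[
y_g=\Phi(\alpha,g\bar d)=\Phi(\alpha',g\bar d').
\]
Then $y_{gh}=y_g$ whenever $h\in\Gamma_s\cup\Gamma_{s'}$, and hence $y_h=y$ for all $h\in\Gamma_U$.

By homogeneity, the tuples $h\bar d$ with $h\in\Gamma_U$ are exactly the tuples $\bar e\equiv_m\bar d$ that agree with $\bar d$ at the positions of $U$. So $y$ is the common value of $\Phi(\alpha,\bar e)$ on these tuples. This defines $y$ in $N$ from $\fa^*$, the elements of $U$, the ordinal $\alpha$, a type and finitely many binary strings.
\end{proof}

The map $y\mapsto s(y)$ is definable in $N$ from $\fa^*$. If $z$ is definable from $y$, $y'$ and ordinals, then $s(z)\subseteq s(y)\cup s(y')$. Lemma \ref{lem:continuity} also gives the following, which we use for all the negative results.

\begin{observation}\label{obs:types}
Let $E$ support a structure in a countable language whose domain is a set of atoms. Then two tuples from the domain with the same type over $E\cap A^*$ satisfy the same relations of the structure.
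\end{observation}

\section{Rigid relations from free amalgamation}

Throughout this section, $\fa$ is the limit of a free amalgamation class and we work in $N=N(\fa)$. Fix a set $Y$, a support $E$ of $Y$, and an enumeration $\bar e$ of $E$. Freeness and free amalgams over $E$ refer to the substructure $E\cap A^*$.

\subsection{Cutting a set into pieces}

For $y\in Y$, call $s(y)\setminus E$ the \emph{new support} of $y$. Let $S(y)$ be the set of its atoms, and let $\bar x(y)$ list its reals in increasing lexicographic order.

Since $E\cup s(y)$ supports $y$, we can write $y=\Phi(\alpha,\bar e\,\bar a\,\bar x(y))$ with $\bar a$ an enumeration of $S(y)$. Let $\iota(y)$ be the lexicographically least pair $(\alpha,t)$ obtainable in this way, where $t$ is the type of $\bar e\,\bar a\,\bar x(y)$. A \emph{code} of $y$ is a pair $(\bar a,\bar x(y))$ that yields $\iota(y)$. An element may have several codes, and in general we cannot choose among them.

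The nonempty fibres of $\iota$ are the \emph{pieces} of $Y$. They form a well-ordered partition.

\begin{lemma}\label{lem:pieces}
Let $O$ be a piece.
\begin{enumerate}
\item All codes of elements of $O$ have the same type over $E$, and distinct elements of $O$ have no code in common.
\item If $(\bar a,\bar x)$ is a code of an element of $O$, then there is $m$ such that every $(\bar b,\bar w)$ with $\bar e\bar b\bar w\equiv_m\bar e\bar a\bar x$ is a code of an element of $O$.
\item If $y\in O$ and $s(y)\subseteq E$, then $O=\{y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\iota$ records both $\alpha$ and $t$, and (3) follows from it. Being a code of an element of $O$ is definable from ordinals, $\fa^*$ and $\bar e$. So (2) is an instance of Lemma \ref{lem:continuity}.
\end{proof}

\subsection{A rigid hypergraph on each piece}

Fix a piece $O$ whose elements have nonempty new support. Suppose that for each sort $P$ occurring in its codes we are given a symbol $Q_P$ that is free on $P$ over $E$. Let $k_P$ be the arity of $Q_P$, and fix $k\geq2$ with $k\geq k_P$ for all these sorts.

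\begin{definition}
Let $T=\{y_1,\dots,y_k\}$ be a $k$-element subset of $O$ such that the sets $S(y_j)$ are pairwise disjoint. For an atom $a\in\bigcup_jS(y_j)$ of sort $P$, let $\deg_T(a)$ be the number of $Q_P$-edges through $a$ that are contained in $P\cap\bigcup_jS(y_j)$ and have at most one point in each $S(y_j)$.

A code $((a_1,\dots,a_n),\bar x)$ of $y_j$ is \emph{increasing for $T$} if every $\deg_T(a_p)$ is positive, and $\deg_T(a_p)<\deg_T(a_q)$ whenever $p<q$ and $a_p,a_q$ have the same sort.

A $k$-element subset $T$ of $O$ is \emph{aligned} if its members have pairwise disjoint sets $S(y_j)$, and each of them has a code that is increasing for $T$.
\end{definition}

All codes in $O$ have the same pattern of sorts. So the new support and the degrees determine an increasing code, and Lemma \ref{lem:pieces}(1) gives the following.

\begin{observation}\label{obs:unique}
Let $T$ and $T'$ be aligned sets whose members have the same family of new supports. If $y\in T$ and $y'\in T'$ have the same new support, then $y=y'$.
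\end{observation}

Alignment will distinguish elements with the same reals. To distinguish the others, let $x(y)\in2^\omega$ interleave the entries of $\bar x(y)$, and let it be constantly $0$ if there are none. On $O$, the real $x(y)$ determines $\bar x(y)$. For $u,v\in2^\omega$, let $\Delta(u,v)$ be the first position where they differ, with $\Delta(u,u)=0$. For $T=\{y_1,\dots,y_k\}$, put
\[
\varepsilon(T)=\sum_{j<l}\Delta\bigl(x(y_j),x(y_l)\bigr).
\]

\begin{definition}
Let $\mathcal{H}_O$ be the $k$-uniform hypergraph on $O$ in which $T$ is an edge when exactly one of the following holds: $T$ is aligned, or $\varepsilon(T)$ is odd.
\end{definition}

\begin{lemma}\label{lem:companions}
Let $y\in O$, and let $W\supseteq E\cup s(y)$ be finite and closed. There are $z_2,\dots,z_k\in O$ whose new supports are disjoint from each other and from $W$, and which satisfy either one of the following conditions, as we choose.
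\begin{enumerate}
\item The set $\{y,z_2,\dots,z_k\}$ is aligned, and no relation of $\fa^*$ involves both an atom of some $S(z_j)$ and an atom of $W\setminus(E\cup S(y))$.
\item No relation of $\fa^*$ involves both an atom of some $S(z_j)$ and an atom of $W\setminus E$. Moreover, if $\bar x(y)$ is nonempty, the numbers $\Delta(x(y),x(z_j))$ take any prescribed sufficiently large values.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a code $(\bar a,\bar x)$ of $y$, and take $m$ as in Lemma \ref{lem:pieces}(2). Form the free amalgam over $E$ of $W\cap A^*$ and $k-1$ copies of $(E\cap A^*)\cup S(y)$. Call $\bar a$ and its copies $\bar b^2,\dots,\bar b^k$ the \emph{blocks}.

For (2), we leave this structure unchanged. For (1), we add edges as follows. If $\bar a$ has $r$ entries of sort $P$, label the entries of sort $P$ in each block by $1,\dots,r$ in order. Make $k_P$ such entries from different blocks a $Q_P$-edge exactly when their labels sum to more than $(k_P-1)r$. By freeness, the resulting structure is still in the class. An entry with label $i$ lies in
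\[
\binom{k-1}{k_P-1}\cdot\Bigl|\Bigl\{(i_2,\dots,i_{k_P})\in\{1,\dots,r\}^{k_P-1}:\sum_{l=2}^{k_P}(r-i_l)<i\Bigr\}\Bigr|
\]
of the new edges. The inner sum takes each of the values $0,\dots,r-1$, so this number is positive and strictly increasing for $1\leq i\leq r$.

In either case, embed the structure in $\fa^*$ over $W\cap A^*$. Each $\bar b^j$ then has the type of $\bar a$ over $E$. Every atom contains infinitely many reals extending any finite string. So we can choose tuples of reals $\bar w^j$, disjoint from each other and from $W$, with $\bar e\bar b^j\bar w^j\equiv_m\bar e\bar a\bar x$. By prescribing further digits, we can also make the interleaving of $\bar w^j$ first differ from $x(y)$ at any sufficiently large position.

By Lemma \ref{lem:pieces}(2), each $(\bar b^j,\bar w^j)$ is a code of some $z_j\in O$. In case (1), the displayed count shows that these codes and $(\bar a,\bar x)$ are increasing for $\{y,z_2,\dots,z_k\}$.
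\end{proof}

\begin{proposition}\label{prop:piece}
The hypergraph $\mathcal{H}_O$ is rigid in $N$.
\end{proposition}

\begin{proof}
Let $\pi\in N$ be an automorphism. Call $y\in O$ \emph{fresh} if its new support is disjoint from $s(\pi)$. We first show that $\pi$ fixes every fresh element.

If $y$ is fresh, then $y=\pi^{-1}(\pi y)$ gives $s(y)\subseteq s(\pi)\cup s(\pi y)$. So the new support of $y$ is contained in that of $\pi y$. They have the same size, and hence are equal.

Apply Lemma \ref{lem:companions}(1) with $W=E\cup s(\pi)\cup s(y)$. We get an aligned set $T=\{y,z_2,\dots,z_k\}$ of fresh elements. Since $\pi$ preserves their new supports, $\varepsilon(\pi T)=\varepsilon(T)$. Since $\pi$ also preserves edges and non-edges, $\pi T$ is aligned. Observation \ref{obs:unique} now gives $\pi y=y$.

Next let $y\in O$ be arbitrary, and suppose that $y'=\pi y\neq y$. Put $W=E\cup s(\pi)\cup s(y)\cup s(y')$. The elements $z_j$ given by Lemma \ref{lem:companions} are fresh, so $\pi$ maps $T=\{y,z_2,\dots,z_k\}$ to $T'=\{y',z_2,\dots,z_k\}$. We will choose them so that exactly one of $T$ and $T'$ is an edge, which is a contradiction.

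Case 1: Suppose $x(y)=x(y')$. Use Lemma \ref{lem:companions}(1). Then $\varepsilon(T)=\varepsilon(T')$ and $T$ is aligned, so it suffices to show that $T'$ is not aligned. If $S(y')=S(y)$, this follows from Observation \ref{obs:unique}. Otherwise there is $a\in S(y')\setminus S(y)$, because the two sets have the same size. No relation involves both $a$ and an atom of some $S(z_j)$. So $\deg_{T'}(a)=0$, and $T'$ is not aligned.

Case 2: Suppose $x(y)\neq x(y')$, and let $n=\Delta(x(y),x(y'))$. Use Lemma \ref{lem:companions}(2), with values $n_j=\Delta(x(y),x(z_j))>n$ such that $\sum_j(n_j-n)$ is odd. Then $\Delta(x(y'),x(z_j))=n$ for each $j$, so $\varepsilon(T)-\varepsilon(T')$ is odd. If the codes in $O$ have no atoms, then both $T$ and $T'$ are aligned. Otherwise the atoms of $S(y)$ have degree $0$ in $T$ and those of $S(y')$ have degree $0$ in $T'$, so neither set is aligned.
\end{proof}

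\subsection{Assembling the pieces}

\begin{theorem}\label{thm:positive}
Let $\fa$ be the limit of a free amalgamation class. In $N(\fa)$, let $Y$ be a set, and let $E$ be a support of $Y$ and of at least seven of its elements. Suppose that on every sort some symbol is free over $E$.
\begin{enumerate}
\item The set $Y$ carries a rigid structure in a countable language.
\item If these symbols can all be taken of arity at most $k$, then $Y$ carries a rigid $k$-ary relation. For $k=2$, it carries a rigid graph.
\end{enumerate}
\end{theorem}

\begin{proof}
For each sort $P$, let $Q_P$ be the first symbol of least arity that is free on $P$ over $E$. A piece with empty new support is a singleton, and we give it the empty hypergraph. No further choices are made in defining the hypergraphs $\mathcal{H}_O$, so their family belongs to $N$.

For (1), the codes in a piece $O$ involve only finitely many sorts. Use the least permissible value $k(O)$ to define $\mathcal{H}_O$. For each $k$, let $R_k$ be the union of the $\mathcal{H}_O$ with $k(O)=k$, and add the binary relation $\iota(y)<\iota(z)$. An automorphism preserves every piece, since well-orders are rigid. It is then trivial by Proposition \ref{prop:piece}.

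For (2), use the given $k$ for every piece. There are at least seven pieces by Lemma \ref{lem:pieces}(3). So Lemma \ref{lem:prime} gives a rigid prime graph $\Lambda$ on the set of pieces. Let $R\subseteq Y^k$ consist of
\begin{itemize}
\item the tuples $(y,z,\dots,z)$ such that the pieces of $y$ and $z$ are adjacent in $\Lambda$, and
\item all enumerations of the edges of the hypergraphs $\mathcal{H}_O$.
\end{itemize}
The formula $R(y,z,\dots,z)$ defines a graph on $Y$ that agrees with $\Lambda$ between different pieces. When $k=2$, this graph is $R$ itself. By Lemma \ref{lem:substitution}, an automorphism of $R$ preserves each piece $O$. It therefore restricts to an automorphism of $\mathcal{H}_O$, which is trivial by Proposition \ref{prop:piece}.
\end{proof}

\section{Separating the principles}

Finite sets carry rigid linear orders, so only infinite sets need attention. Every infinite set has a support that also supports seven of its elements. From now on, we use the names of the sorts of $\fa$ for their copies in $\fa^*$.

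\subsection{Arity}

\begin{proposition}\label{prop:k}
Let $k\geq2$. In $N(\fa_k)$, the principle $\RR_k$ holds, and $A^*$ carries no rigid structure whose relations all have arity less than $k$. In $N(\fa_2)$, the principle $\RG$ holds, and some family of pairs has no choice function.
\end{proposition}

\begin{proof}
The positive statements follow from Example \ref{ex:hyper} and Theorem \ref{thm:positive}(2).

Consider a structure on $A^*$ with relations of arity less than $k$, and let $E$ support it. Choose a sort $A_i$ disjoint from $E$, and let $\tau$ transpose two of its atoms. Then $\tau\in N$. If $\bar u$ has length less than $k$, then $E\cup\bar u$ contains no edge of $Q_i$, and neither does $E\cup\tau\bar u$. So $\bar u$ and $\tau\bar u$ have the same type over $E\cap A^*$. By Observation \ref{obs:types}, $\tau$ is an automorphism.

Finally, let $k=2$, and suppose that $E$ supports a choice function on the two-element subsets of $A_0$. By the extension property, there are distinct $a,b\in A_0\setminus E$ with no edges to $E$. Then $(a,b)$ and $(b,a)$ have the same type over $E$. By Lemma \ref{lem:continuity}, the function selects $a$ from $\{a,b\}$ if and only if it selects $b$, a contradiction.
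\end{proof}

\begin{proposition}\label{prop:omega}
In $N(\fa_\omega)$, the principle $\RR_\omega$ holds, and $A^*$ carries no rigid structure in a finite language.
\end{proposition}

\begin{proof}
The first statement follows from Theorem \ref{thm:positive}(1). For the second, argue as in Proposition \ref{prop:k}, using a sort $A_i$ disjoint from the support such that $i+2$ exceeds every arity in the language.
\end{proof}

\begin{proposition}\label{prop:fin}
In $N(\fa_{\fin})$, the principle $\RR_{\fin}$ holds, and $\RR_k$ fails for every $k$.
\end{proposition}

\begin{proof}
Given a finite $E$, choose $k\geq2$ such that $E\cap B_n=\emptyset$ for all $n>k$. By Example \ref{ex:fin}, $Q_n$ is free on $A_{n,i}$ over $E$ for $n\leq k$, and $Q_2$ is free over $E$ on every other sort. So Theorem \ref{thm:positive}(2) gives every infinite set a rigid relation of some finite arity.

Now fix $k\geq2$, put $n=k+1$, and choose $e\in B_n$. Let $Z$ be the set of $I$-neighbours of $e$. It contains no $Q_2$-edge. Let $E$ contain $e$ and support a $k$-ary relation on $Z$, and choose $i$ with $A_{n,i}\cap E=\emptyset$. By the extension property, there are distinct $a,b\in Z\cap A_{n,i}$ whose only $I$-neighbour in $E$ is $e$.

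For a $k$-tuple $\bar u$ from $Z$, the set $E\cup\bar u$ contains no $Q_2$-edge or $Q_n$-edge within $A_{n,i}$. So transposing $a$ and $b$ preserves the type of $\bar u$ over $E\cap A^*$. By Observation \ref{obs:types}, this transposition is an automorphism of the relation.
\end{proof}

\subsection{Graphs and linear orders}

The positive half of the next result extends the observation in \cite{HP} that Dedekind-finite linear orders are hereditarily rigid.

\begin{proposition}\label{prop:order}
In $N(\fa_<)$, every set carries a hereditarily rigid linear order, and $A^*$ carries no rigid symmetric binary relation.
\end{proposition}

\begin{proof}
Order $D$ by putting the atoms before the reals, ordering the atoms first by sort and then by $<$, and ordering the reals lexicographically. Given $y$, let $\bar d(y)$ be the increasing enumeration of $s(y)$, and let $\alpha(y)$ be least with $y=\Phi(\alpha(y),\bar d(y))$. Order any set $Y$ first by $\alpha(y)$, then by the length of $\bar d(y)$, and then lexicographically by $\bar d(y)$.

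Suppose that $f\in N$ is an infinite strictly decreasing sequence in $Y$. Then $\alpha(f(n))$ is eventually constant. Also $s(f(n))\subseteq s(f)$ for all $n$, so $\bar d(f(n))$ takes only finitely many values. This is a contradiction. A nontrivial automorphism of a suborder would give such a sequence, by iterating it or its inverse. So the order is hereditarily rigid.

Now let $E$ support a symmetric binary relation on $A^*$, and let $\tau$ transpose two atoms of a sort disjoint from $E$. For any atoms $u,v$, the pair $(\tau u,\tau v)$ has the same type over $E\cap A^*$ as either $(u,v)$ or $(v,u)$. By Observation \ref{obs:types} and symmetry, $\tau$ is an automorphism.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
If $\ZF$ is consistent, then so is $\ZF$ together with any one of the following.
\begin{enumerate}
\item $\RG$ holds, and some family of pairs has no choice function.
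\item $\RLO$ holds and $\RG$ fails.
\item $\RR_{k+1}$ holds and $\RR_k$ fails, for any given $k\geq2$.
\item $\RR_{\fin}$ holds, and $\RR_k$ fails for every $k$.
\item $\RR_\omega$ holds and $\RR_{\fin}$ fails.
\end{enumerate}
Consequently, the only implications in $\ZF$ between two of these principles are those generated by $\RG\Rightarrow\RR_2$, $\RLO\Rightarrow\RR_2$ and \eqref{eq:chain}.
\end{theorem}

\begin{proof}
Each $N(\fa)$ is an inner model of a forcing extension of $L$, so its properties are consistent relative to $\ZF$. Parts (1) and (3) hold in $N(\fa_2)$ and $N(\fa_{k+1})$ by Proposition \ref{prop:k}. Parts (2), (4) and (5) are given by Propositions \ref{prop:order}, \ref{prop:fin} and \ref{prop:omega}, respectively.

Since $\RLO$ implies choice for pairs, (1) and (2) show that $\RG$ and $\RLO$ are incomparable. Hence $\RR_2$ implies neither of them. Parts (3)--(5) show that no implication in \eqref{eq:chain} can be reversed.
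\end{proof}

\subsection{Subsets and hereditary rigidity}

We use the usual coding of a structure by a directed graph, which needs no choice.

\begin{lemma}\label{lem:superset}
$(\ZF)$ If $Z$ carries a rigid structure in a countable language, then some superset of $Z$ carries a rigid binary relation.
\end{lemma}

\begin{proof}
Let the relations be $R_n$, of arity $k_n\geq1$, and put $m_n=k_0+\dots+k_n$. Put a loop at each point of $Z$. For every $n$ and $\bar z\in R_n$, add a new directed path $v_1\to\dots\to v_{m_n}$, together with arcs $v_j\to z_j$ for $1\leq j\leq k_n$.

An automorphism preserves $Z$, which is the set of points with loops. It permutes the new paths, preserving their lengths and directions. So its restriction to $Z$ is an automorphism of the original structure, and is trivial. Each path is determined by its length and its arcs into $Z$, so the paths are fixed pointwise as well.
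\end{proof}

\begin{theorem}\label{thm:subsets}
If $\ZF$ is consistent, then so is $\ZF$ together with any one of the following.
\begin{enumerate}
\item Some set with a rigid binary relation has a subset that carries no rigid structure in a finite language.
\item $\RG$ holds, and some set carries no hereditarily rigid structure in a countable language.
\item Every set carries a hereditarily rigid linear order, and $\RG$ fails.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Lemma \ref{lem:superset} to $A^*$ in $N(\fa_\omega)$, and use Proposition \ref{prop:omega}.

For (2), work in $N(\fa_2)$ and suppose that $A_0$ carries a hereditarily rigid structure in a countable language. Fix an enumeration of the atomic formulas in two variables. For distinct $a,b\in A_0$, the tuples $(a,b)$ and $(b,a)$ must disagree on one of them, since the substructure $\{a,b\}$ is rigid. The first such formula selects an element of $\{a,b\}$. This gives a choice function on the two-element subsets of $A_0$, contrary to the proof of Proposition \ref{prop:k}.

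Part (3) is Proposition \ref{prop:order}.
\end{proof}

\end{document}
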